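\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Energy, Measure, and Momentum\\ of Discrete Nonholonomic LL Systems
\footnote{AMS Subject Classification 37J60, 37M15, 70F25}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fedorov and Zenkov found that their discrete Suslov top and Chaplygin sleigh conserve the reduced energy. We show that every regular nonholonomic LL system, on any Lie group and with any constraint subspace, has a discrete Euler--Poincar\'e--Suslov model with this property. If the Lagrangian is a kinetic energy and the continuous system has an invariant measure, the model can be chosen to preserve a measure as well. For rigid bodies of any dimension the energy-conserving model is explicit. Two examples show that, in general, its constraint cannot be the exponential of the continuous one, and that the energy cannot be conserved together with the momentum.
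\end{abstract}

\tableofcontents

\section{Introduction}

The discrete Lagrange--d'Alembert principle of Cort\'es and Mart\'inez \cite{CM} carries variational integrators \cite{MV,MW} over to systems with nonholonomic constraints. Fedorov and Zenkov \cite{FZ} worked out the case of LL systems, where the configuration space is a Lie group $G$ and both the Lagrangian and the constraint are left-invariant; see also \cite{MP,IMMM}. The constraint is then a subspace $\dd$ of the Lie algebra, and its discrete counterpart is a subvariety $\cS\subset G$. Taking $\cS=\exp\dd$, they discovered that the discrete Suslov top on $SO(3)$ and the discrete Chaplygin sleigh on $SE(2)$ conserve the reduced constrained energy exactly. The proofs are by substitution and do not show how far the phenomenon extends. The same paper raises the questions of momentum conservation, of invariant measures, and of higher dimensions.

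The later results on these questions that we know of concern particular systems. For another natural discrete Lagrangian of the Suslov top, the energy is conserved only under a condition on the inertia tensor \cite{GJ}. The discrete Chaplygin sphere of \cite{F} has an energy integral for special initial conditions; measures are discussed there and in \cite{FZ2}. More general energy-conserving methods change the principle. Cort\'es \cite{C} lets the time step vary, Celledoni et al.\ \cite{CFHM} use discrete gradients, and the exact discrete equations of \cite{AMM} come from a modified principle. Ferraro, Iglesias, and Mart\'in de Diego \cite{FIM} replace the discrete constraint by a reflection of the momentum at each node, and prove energy conservation for bi-invariant metrics.

Our aim is to decide which conservation laws can be kept by the unmodified equations of \cite{FZ}, with a fixed time step. The answers are as follows.
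\begin{itemize}
\item[(i)] \emph{The energy can always be conserved} (Theorem \ref{energy.thm}). One discrete Lagrangian serves for all subspaces $\dd$, and the resulting method has order two.
\item[(ii)] \emph{The energy and a smooth measure can be preserved together} whenever the Lagrangian is a kinetic energy and the continuous system has a smooth invariant measure (Theorem \ref{measure.thm}).
\item[(iii)] \emph{The choice $\cS=\exp\dd$ has to be given up.} There is a system, with $\dd$ coming from a symmetric pair as in \cite{FZ}, for which no discrete Lagrangian conserves the energy on $\exp\dd$ (Theorem \ref{exp.thm}).
\item[(iv)] \emph{The conserved components of the body momentum can always be kept, but in general not together with the energy} (Proposition \ref{mom.prop} and Theorem \ref{both.thm}).
\end{itemize}

Section 2 fixes the notation and says what we mean by a discretization. Section 3 proves (i). The idea of averaging two discrete momenta is borrowed from \cite{FIM}. We average over the two ends of a step, and this produces a genuine discrete constraint.

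In Section 4 we apply the construction to rigid bodies on $SO(n)$ and $SE(n)$ with arbitrary $\dd$. The two energy theorems of \cite{FZ} are special cases. We also show that the discrete Suslov top and Chaplygin sleigh have heteroclinic dynamics in every dimension and on every real branch.

Section 5 proves (ii), using sub-Riemannian geodesics and a Nash--Moser iteration. Section 6 contains (iii) and (iv).

\section{LL Systems and Their Discretizations}

\paragraph{The Euler--Poincar\'e--Suslov Equations.}
An LL system is given by a Lie group $G$ with Lie algebra $\g$, a smooth reduced Lagrangian $l:\g\to\R$, and a subspace $\dd\subset\g$. Let $\pi:\g^*\to\dd^*$ be the restriction map, and let $a^1,\dots,a^s$ be a basis of its kernel. The operators $\ad^*$ and $\Ad^*$ are the transposes of $\ad$ and $\Ad$.

We always assume that the system is \emph{regular}: the Legendre maps $l':\g\to\g^*$ and $\pi l':\dd\to\dd^*$ are diffeomorphisms. The Legendre transforms of $l$ and $l|_\dd$ are the \emph{free energy} $H:\g^*\to\R$ and the \emph{reduced constrained energy} $E:\dd^*\to\R$. The equations of motion
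\begin{equation}\label{eps}
\dot p=X(\omega):=\pi\ad^*_\omega l'(\omega),\qquad p=\pi l'(\omega),\qquad \omega=g^{-1}\dot g\in\dd,
\end{equation}
conserve $E$. The system is called \emph{kinetic} if $l=\frac12\langle\II\omega,\omega\rangle$ with $\II$ positive definite. In that case $p=A\omega$ and $E=\frac12\langle p,A^{-1}p\rangle$, where $A=\pi\II|_\dd$.

\paragraph{The Discrete Equations.}
A discrete LL system is given by a function $l_d$ of the displacement $W_k=g_k^{-1}g_{k+1}$ and a set $\cS\subset G$ of admissible displacements. The momenta at the beginning and at the end of a step are defined by
\[
\langle P^-(W),\eta\rangle=\frac{d}{d\varepsilon}\Big|_0 l_d(e^{\varepsilon\eta}W),\qquad
\langle P^+(W),\eta\rangle=\frac{d}{d\varepsilon}\Big|_0 l_d(We^{\varepsilon\eta}),
\]
so that $P^+=\Ad^*_WP^-$. With the multipliers eliminated, the discrete Euler--Poincar\'e--Suslov equations of \cite[Section 3]{FZ} read
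\begin{equation}\label{deps}
\pi P^+(W_{k-1})=\pi P^-(W_k)=:p_k,\qquad W_k\in\cS .
\end{equation}
The discrete system \emph{conserves} a function on $\dd^*$ if this function takes the same value at $\pi P^-(W)$ and $\pi P^+(W)$ for all $W\in\cS$.

\paragraph{Discretizations.}
Let $h>0$ be the time step, and let $B\subset\dd$ be a closed ball centered at the origin. Write
\[
l_d(\exp h\xi)=h\,\ell_h(\xi),\qquad \cS=\{\exp h\xi_h(\omega)\mid \omega\in B\}.
\]
A family of smooth pairs $(\ell_h,\xi_h)$, defined for all small $h$, is a \emph{discretization} on $B$ if
\begin{equation}\label{consistent}
\xi_h(\omega)\to\omega,\qquad \ell_h'(\xi_h(\omega))\to l'(\omega)\qquad\text{uniformly on $B$ as $h\to0$.}
\end{equation}
This weak requirement is all that our negative results use. The discretization is \emph{symmetric} if $\ell_h(\xi)$ and $\xi_h(\omega)$ are smooth jointly in $h$ and their arguments near $h=0$, are even in $h$, and $\ell_0=l$.

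Put $W=\exp h\xi$, $m=\ell_h'(\xi)$, and $T=h\ad^*_\xi$. The formula for the derivative of the exponential map gives
\begin{equation}\label{Ppm}
P^\pm=\frac{\pm T}{1-e^{\mp T}}\,m,
\end{equation}
and therefore
\begin{equation}\label{sumdiff}
P^+-P^-=Tm,\qquad \tfrac12(P^++P^-)=\Big(1+\frac{T^2}{12}+O(T^4)\Big)m .
\end{equation}

\begin{lemma}\label{order.lem}
For a symmetric discretization and small $h$, equations \eqref{deps} define a single-valued map $\cB_h:p_k\mapsto p_{k+1}$ on any given compact subset of the interior of $\pi l'(B)$. Together with $g_{k+1}=g_kW_k$, it is an integrator of order at least two for \eqref{eps}.
\end{lemma}

\begin{proof}
Let $p_h^\pm(\omega)=\pi P^\pm(\exp h\xi_h(\omega))$. By \eqref{Ppm}, these maps are smooth in $h$, equal $\pi l'$ at $h=0$, and satisfy $p^+_h=p^-_{-h}$. Hence they are embeddings of $B$ for small $h$, and $\cB_h=p_h^+\circ(p_h^-)^{-1}$. By \eqref{sumdiff}, $p_h^+-p_h^-=hX(\omega)+O(h^2)$, so the method has order at least one. The step with $-h$ inverts the step with $h$, and a method with this property has even order \cite[Section II.3]{HLW}.
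\end{proof}

\section{Discrete Constraints that Conserve the Energy}

\paragraph{Splitting the Free Energy.}
By regularity, every $\mu\in\g^*$ has a unique representation
\begin{equation}\label{coords}
\mu=l'(\omega)+\sum_{\alpha=1}^s\nu_\alpha a^\alpha,\qquad \omega\in\dd,\quad\nu\in\R^s .
\end{equation}

\begin{lemma}\label{morse.lem}
There are a quadratic form $\mathcal Q$ on $\R^s$ and a smooth $\R^s$-valued map $\Theta$, defined near $l'(\dd)$, such that
\[
H(\mu)=E(\pi\mu)+\mathcal Q(\Theta(\mu)).
\]
The map $\Theta$ vanishes exactly on $l'(\dd)$ and is a submersion there. If $l$ is quadratic, one can take $\Theta=\nu$ on all of $\g^*$.
\end{lemma}

\begin{proof}
This is the Morse lemma with parameters. At $\nu=0$ we have $H=E\circ\pi$ and $\partial H/\partial\nu_\alpha=\langle a^\alpha,\omega\rangle=0$. Taylor's formula gives $H=E\circ\pi+\nu^TM(\omega,\nu)\nu$ with $M$ smooth and symmetric, and
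\[
2M_{\alpha\beta}(\omega,0)=\langle a^\alpha,l''(\omega)^{-1}a^\beta\rangle .
\]
A null vector of this matrix would give a nonzero $\eta\in\dd$ with $\pi l''(\omega)\eta=0$, contrary to regularity. Thus $M$ is invertible on a contractible neighborhood of $\{\nu=0\}$. The map $\Lambda\mapsto\Lambda^TM(0,0)\Lambda$ is a fiber bundle from $GL(s)$ onto the symmetric matrices with the signature of $M(0,0)$. Hence $M=\Lambda^TM(0,0)\Lambda$ for a smooth $\Lambda(\omega,\nu)$. Take $\Theta=\Lambda\nu$, and let $\mathcal Q$ be the form with matrix $M(0,0)$. For quadratic $l$ the matrix $M$ is constant.
\end{proof}

\paragraph{The Averaged Constraint.}
Given $l_d$, we declare a displacement admissible if
\begin{equation}\label{avg}
\Theta(P^-(W))+\Theta(P^+(W))=0 .
\end{equation}
For a kinetic system this says that $\II^{-1}(P^-+P^+)\in\dd$: the mean of the initial and final body velocities satisfies the continuous constraint.

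\begin{proposition}\label{transfer.prop}
For any $l_d$, every solution of \eqref{avg} satisfies
\[
E(\pi P^+)-E(\pi P^-)=H(P^+)-H(P^-).
\]
If $\ell_h$ is smooth and even in $h$ and $\ell_0=l$, then the solutions of \eqref{avg} with $\xi$ close to $B$ form a symmetric discretization on $B$.
\end{proposition}

\begin{proof}
The identity follows from Lemma \ref{morse.lem}, because $\mathcal Q$ is even. By \eqref{Ppm}, the left side of \eqref{avg} is a smooth function of $(h,\xi)$, even in $h$. At $h=0$ it equals $2\Theta(l'(\xi))$, a submersion with zero set $\dd$. The implicit function theorem gives the solutions as $\xi_h(\omega)=\omega+\eta_h(\omega)$, with $\eta_h$ in a fixed complement of $\dd$ and $\eta_0=0$. By uniqueness, $\eta_h$ is even in $h$.
\end{proof}

Thus it is enough to conserve the energy of the \emph{unconstrained} system. The exact discrete Lagrangian \cite{MW} does so.

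\begin{theorem}\label{energy.thm}
Every regular LL system has, on every ball $B$, a symmetric discretization that conserves the reduced constrained energy $E$. It consists of the exact discrete Lagrangian of the unconstrained system and the constraint \eqref{avg}. For a kinetic system it is
\[
l_d(W)=\frac{\dist(I,W)^2}{2h},\qquad \cS=\{W\mid \II^{-1}(P^-(W)+P^+(W))\in\dd\}
\]
near the identity $I$, where $\dist$ is the left-invariant Riemannian distance.
\end{theorem}

\begin{proof}
For $\zeta$ in a large ball of $\g$, let $g(t)$ be the unconstrained motion with $g(0)=I$ and $\dot g(0)=\zeta$. Let $\omega(t)$ and $\mu(t)$ be its body velocity and momentum, and put $W_h(\zeta)=g(-h/2)^{-1}g(h/2)$. Since $W_{-h}=W_h^{-1}$, the map $\Xi_h=h^{-1}\log W_h$ is smooth and even in $h$, and $\Xi_0$ is the identity. For small $h$ the formula
\[
\ell_h(\Xi_h(\zeta))=\frac1h\int_{-h/2}^{h/2}l(\omega(t))\,dt
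\]
therefore defines a function $\ell_h$, smooth and even in $h$, with $\ell_0=l$. By the first variation formula, $P^+(W_h)=\mu(h/2)$, and so $P^-(W_h)=\Ad^*_{W_h^{-1}}\mu(h/2)=\mu(-h/2)$. The unconstrained flow conserves $H$, and Proposition \ref{transfer.prop} applies.
\end{proof}

For a kinetic system the sets $\{E\le E_0\}$ are compact. By Lemma \ref{order.lem}, the discrete motion on such a set exists for all $k\in\mathbb Z$ once $h$ is small.

\paragraph{Remark.}
For a kinetic system, the same argument applies to any quadratic integral $\Phi$ of the unconstrained equations for which $\II\dd$ and $\ker\pi$ are orthogonal. The discretization then also conserves $\Phi(\II A^{-1}p)$.

\section{Rigid Bodies on $SO(n)$ and $SE(n)$}

A closed formula for $l_d$ should not be expected in general. Even without constraints, and in the absence of further integrals, an energy-conserving variational integrator is a reparametrization of the exact flow \cite{GM}. For rigid bodies, however, the Lagrangian used in \cite{MV,FZ} is sufficient.

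\paragraph{Arbitrary Constraints.}
Let $G$ be $SE(n)$ or its subgroup $SO(n)$, acting on the vectors $\hat y=(y,1)\in\R^{n+1}$. Let $\mathfrak m$ be the mass distribution of a bounded body not contained in a hyperplane. On $(n+1)\times(n+1)$ matrices with zero last row, introduce the scalar product
\[
(\xi,\eta)=\int \xi\hat y\cdot\eta\hat y\;d\mathfrak m(y).
\]
Left multiplication by an element of $G$ is an isometry of this space, and left multiplication by an element of $\g$ is skew-symmetric. The continuous and discrete Lagrangians are
\begin{equation}\label{rb}
l(\omega)=\frac12(\omega,\omega),\qquad l_d(W)=\frac1{2h}(W-I,W-I).
\end{equation}

\begin{theorem}\label{rigid.thm}
Let $\dd\subset\g$ be any subspace, and let $h>0$.
\begin{itemize}
\item[(i)] The Lagrangian \eqref{rb} with the constraint
\begin{equation}\label{rbS}
\cS=\{W\in G\mid W-W^{-1}\in\dd\}
\end{equation}
conserves $E$ on all branches of \eqref{deps}. Near the identity it gives a symmetric discretization.
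\item[(ii)] Suppose that $\xi^3\in\dd$ for all $\xi\in\dd$. Then $\exp\dd\subset\cS$, and a step with $W_k=\exp\xi_k$, $\xi_k\in\dd$, satisfies
\begin{equation}\label{incr}
p_{k+1}-p_k=hX(\zeta_k),\qquad \zeta_k=\frac2h\sinh\frac{\xi_k}2\in\dd .
\end{equation}
Hence, on $\exp\dd$, the energy and all linear integrals of \eqref{eps} are conserved.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For $\eta\in\g$, the isometry and skew-symmetry properties give
\begin{align*}
h\langle P^+,\eta\rangle&=(W-I,W\eta)=(I-W^{-1},\eta),\\
h\langle P^-,\eta\rangle&=(W-I,\eta W)=(W-I,\eta).
\end{align*}
Since $W-W^{-1}\in\g$, it follows that $h\,\II^{-1}(P^++P^-)=W-W^{-1}$. Thus \eqref{rbS} is the averaged constraint. Moreover,
\begin{align*}
H(P^+)-H(P^-)&=\tfrac12\langle P^+-P^-,\II^{-1}(P^++P^-)\rangle\\
&=\frac{(I-W^{-1},I-W^{-1})-(W-I,W-I)}{2h^2}=0,
\end{align*}
because $W-I=W(I-W^{-1})$. The last relation also shows that $\ell_h$ is even in $h$. Now apply Proposition \ref{transfer.prop}.

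(ii) By polarization, $\xi^2\eta+\xi\eta\xi+\eta\xi^2\in\dd$ for $\xi,\eta\in\dd$. Taking for $\eta$ successive odd powers of $\xi$, we see that all of them lie in $\dd$. So $\sinh\xi_k$ and $\zeta_k$ belong to $\dd$. For $\zeta,\eta\in\dd$,
\begin{equation}\label{Xrb}
\langle X(\zeta),\eta\rangle=(\zeta,\zeta\eta-\eta\zeta)=-(\zeta^2,\eta).
\end{equation}
Since $W_k+W_k^{-1}-2I=h^2\zeta_k^2$, the formulae for $P^\pm$ give \eqref{incr}.
\end{proof}

\paragraph{The Multidimensional Suslov Top and Chaplygin Sleigh.}
For the sleigh of \cite[Section 5]{FZ}, with the blade along the last axis, $\dd\subset se(n)$ consists of the matrices
\[
\omega=(u,v):=\begin{pmatrix}0&-u&0\\ u^T&0&v\\ 0&0&0\end{pmatrix},\qquad u\in\R^{n-1},\quad v\in\R .
\]
The Suslov top of \cite{FK} is the case $v=0$, $G=SO(n)$. In both cases $\omega^3=-|u|^2\omega$, so Theorem \ref{rigid.thm}(ii) applies. The top with $n=3$ and the sleigh with $n=2$ give the two energy theorems of \cite{FZ}.

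Write $y=(y',y_n)$, and put $a=\int y_n\,d\mathfrak m$ and $b=\int y_ny'\,d\mathfrak m$. Formula \eqref{Xrb} becomes
\begin{equation}\label{Xsl}
\langle X(u,v),(\tilde u,\tilde v)\rangle=|u|^2(b\cdot\tilde u+a\tilde v)-(u\cdot\tilde u)(b\cdot u+av).
\end{equation}
For the top the terms with $a$ are absent, and we set $a=0$. If $a=0$ and $b=0$, then $X=0$ and $p_k$ is constant.

\begin{theorem}\label{hetero.thm}
Let $(a,b)\ne0$, let $h>0$ be arbitrary, and let $W_k\in\exp\dd$, $k\in\mathbb Z$, be any solution of \eqref{deps}. Then either $p_k$ is constant, or it converges as $k\to\pm\infty$ to two distinct equilibria of \eqref{eps}. For the top, and for the sleigh with $a\neq0$, these equilibria are opposite.
\end{theorem}

\begin{proof}
Let $\zeta_k=(u_k,v_k)$. The relation $\omega^3=-|u|^2\omega$ gives $h|u_k|\le2$ and $W_k-W_k^{-1}=2hc_k\zeta_k$, where $c_k^2=1-h^2|u_k|^2/4$. Hence
\begin{equation}\label{mid}
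p_k=c_kA\zeta_k-\tfrac h2X(\zeta_k),\qquad p_{k+1}=c_kA\zeta_k+\tfrac h2X(\zeta_k).
\end{equation}
If $a\ne0$, put $\eta=(0,a)$ and $\mathfrak e=\{u=0\}\subset\dd$. If $a=0$, put $\eta=(b,0)$ and $\mathfrak e=\{u\wedge b=0\}$. By \eqref{Xsl}, $X$ vanishes on $\mathfrak e$, and $\langle X,\eta\rangle$ equals $a^2|u|^2$ or $|u\wedge b|^2$, respectively. So $\mathfrak e$ is the set of equilibria, and $\langle p_k,\eta\rangle$ is nondecreasing. This sequence is bounded because $E$ is conserved. Therefore the distance from $\zeta_k$ to $\mathfrak e$ tends to zero as $|k|\to\infty$.

Next, $X(\zeta_k)\to0$. For $a=0$ this holds because $|X(\zeta_k)|\le C|u_k|\,|u_k\wedge b|$. For $a\ne0$ we have $|c_k|\to1$, so $\zeta_k$ is bounded by \eqref{mid}, and we use $X|_{\mathfrak e}=0$. It follows from \eqref{mid} that $p_{k+1}-p_k\to0$ and that all limit points of $p_k$ lie in $A\mathfrak e$.

For the top, and for the sleigh with $a\ne0$, the set $A\mathfrak e$ is a line, and it meets the energy level in two opposite points. For the sleigh with $a=0$ it is a plane. The linear function $\langle p,(0,1)\rangle$ is then conserved and is not constant on this plane, so again at most two points are possible. Thus $p_k$ converges in both directions. If the limits coincide, then $\langle p_k,\eta\rangle$ is constant, all $\zeta_k$ lie in $\mathfrak e$, and $p_k$ is constant.
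\end{proof}

\section{Invariant Measures}

In this section the system is kinetic. We identify $\dd^*$ with $\dd$ by means of $A$, so that $E=\frac12|p|^2$. Suppose that $X$ preserves a measure with a smooth positive density $\rho$. Since $X$ is quadratic, the linear terms of $\dv(\rho X)=0$ at the origin give $\dv X=0$. This observation is due to Kozlov \cite{K}.

\begin{theorem}\label{measure.thm}
Suppose that the reduced equations of a kinetic LL system preserve a measure with a smooth positive density. Then on every ball $B=\{E\le E_0\}$ there is a discretization with the following properties for all small $h$.
\begin{itemize}
\item[(i)] Equations \eqref{deps} define a diffeomorphism $\cB_h$ of $B$, and $\cB_h=\mathrm{id}+hX+o(h)$ in $C^1$.
\item[(ii)] The map $\cB_h$ conserves $E$.
\item[(iii)] The map $\cB_h$ preserves a measure $\rho_h\,dp$, where $\rho_h$ is smooth and positive, and $\rho_h\to1$ in $C^1$ as $h\to0$.
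\end{itemize}
\end{theorem}

The full map $(g_k,p_k)\mapsto(g_{k+1},p_{k+1})$ then preserves the product of $\rho_h\,dp$ and the right Haar measure.

The proof occupies the rest of the section. We first construct energy-conserving discretizations that depend on $s$ arbitrary functions, and then adjust these functions. Throughout, $|\cdot|_r$ denotes the norm of $C^r(B)$.

\paragraph{Steps Along Sub-Riemannian Geodesics.}
Consider the Hamiltonian flow of $E\circ\pi$ on $\g^*$, that is, $\dot\mu=\ad^*_p\mu$ with $p=\pi\mu$. It describes the normal sub-Riemannian geodesics \cite{Mon}. In the coordinates \eqref{coords},
\begin{equation}\label{sr}
\dot p=X(p)+\sum_\alpha\nu_\alpha Y_\alpha(p),\qquad Y_\alpha(p)=\pi\ad^*_pa^\alpha,
\end{equation}
and $\dot\nu$ is an affine function of $\nu$ with coefficients polynomial in $p$. The fields $X$ and $Y_\alpha$ are orthogonal to $p$. Hence the flow conserves $|p|$ and is complete.

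Given a smooth function $\sigma:B\to\R^s$, let $(\psi_t(p),\nu_t(p))$ be the solution with initial value $(p,\sigma(p))$. For $|\sigma|_1\le1$ and small $t$, the map $\psi_t$ is $C^1$-close to the identity and preserves the spheres. It is therefore a diffeomorphism of $B$ that conserves $E$.

\begin{lemma}\label{sr.lem}
Let $\sigma=\sigma_h$ tend to zero in $C^2$ as $h\to0$. Then there is a discretization on $B$ for which $\cB_h=\psi_h$.
\end{lemma}

\begin{proof}
Solve $\dot g=g\,\psi_t(p)$ with $g(0)=I$, and put $W(p)=g(h)$ and $\xi_h(p)=h^{-1}\log W(p)$. Then $\mu(h)=\Ad^*_W\mu(0)$. If $p$ is varied, $\zeta=g^{-1}\delta g$ satisfies $\dot\zeta=\delta\psi_t-[\psi_t,\zeta]$, so that
\[
\frac d{dt}\langle\mu,\zeta\rangle=\langle\mu,\delta\psi_t\rangle=\delta l(\psi_t)=\delta l(p).
\]
Thus $\langle\mu(h),W^{-1}\delta W\rangle=h\,\delta l(p)$. Define $m(p)$ by $\mu(h)=T(1-e^{-T})^{-1}m(p)$, where $T=h\ad^*_{\xi_h(p)}$. The last identity becomes
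\begin{equation}\label{isotropic}
\langle m(p),\delta\xi_h(p)\rangle=\delta l(p).
\end{equation}
As $h\to0$, we have $\xi_h(p)\to p$ and $m(p)\to\II p$ in $C^2$. Let $\eta$ range over the $\II$-orthogonal complement of $\dd$. Then $(p,\eta)\mapsto\xi_h(p)+\eta$ is an embedding, and we may set
\[
\ell_h(\xi_h(p)+\eta)=l(p)+\langle m(p),\eta\rangle+l(\eta).
\]
By \eqref{isotropic}, $\ell_h'(\xi_h(p))=m(p)$, so \eqref{consistent} holds. By \eqref{Ppm}, $P^+(W)=\mu(h)$, and hence $P^-(W)=\mu(0)$. Therefore $\pi P^-=p$ and $\pi P^+=\psi_h(p)$.
\end{proof}

\paragraph{A Finite Set of Brackets.}
By a \emph{word} we mean a vector field
\[
[V_1,[V_2,\dots,[V_r,Y_\alpha]\dots]],\qquad r\ge0,\quad V_i\in\{X,Y_1,\dots,Y_s\}.
\]
Words are polynomial vector fields. By Hilbert's basis theorem, finitely many of them, $Z_1,\dots,Z_N$, generate the module spanned by all words over the polynomials. We take $Z_\alpha=Y_\alpha$ for $\alpha\le s$, and regard $\R^s$ as the first $s$ coordinates of $\R^N$. The linear span of the words is an ideal in the Lie algebra generated by $X$ and the $Y_\alpha$. Hence $[X,Z_j]$ and $[Z_i,Z_j]$ are combinations of the $Z_l$ with polynomial coefficients, which we fix. No assumption is made on the rank of the $Z_j$.

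\begin{lemma}\label{module.lem}
For $|\sigma|_1\le1$ and small $t$ there are matrices $K_t$ and $L_t$, smooth functions of $(t,p,\sigma(p),D\sigma(p))$, with $(K_0)_{jl}=\delta_{jl}$ and $(L_0)_{\alpha l}=\delta_{\alpha l}$, such that
\[
\psi_t^*Z_j=\sum_l(K_t)_{jl}Z_l,\qquad
\delta\psi_t=t\,D\psi_t\sum_{\alpha,l}\delta\sigma_\alpha(L_t)_{\alpha l}Z_l .
\]
Here $\delta\psi_t$ is the variation of $\psi_t$ caused by a variation $\delta\sigma$.
\end{lemma}

\begin{proof}
For constant $\nu$ write $[X+\sum\nu_\alpha Y_\alpha,Z_j]=\sum_lc_{jl}(p,\nu)Z_l$. Let $(\delta p,\delta\nu)$ solve the linearized equations along a trajectory, with $\delta p(0)=\sum y_j(0)Z_j$. Define the row $y(t)$ by $\dot y=-yc+\delta\nu$. Then $\delta p(t)=\sum y_j(t)Z_j(p(t))$, since both sides satisfy the linearization of \eqref{sr} with the given $\delta\nu(t)$.

Take for $y(0)$ the $j$th basis row, and take $\delta\nu(0)=D\sigma\,Z_j$. This gives $D\psi_t\,Z_j=\sum_l(G_t)_{jl}Z_l\circ\psi_t$ with $G_0=I$, and we put $K_t=G_t^{-1}$. Next take $y(0)=0$ and $\delta\nu(0)=\delta\sigma$. Then $y(t)=t\,\delta\sigma+O(t^2)$ depends linearly on $\delta\sigma$, and $L_t$ is defined by $y(t)K_t=t\,\delta\sigma L_t$.
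\end{proof}

\paragraph{The Equation for the Density.}
Scalar functions $\phi$, and the components of rows $\chi$, will be transformed as densities:
\[
\psi^*\phi=(\phi\circ\psi)\det D\psi,\qquad \cL_U\phi=\dv(\phi U),\qquad \cZ\chi=\sum_j\cL_{Z_j}\chi_j .
\]
Recall that $\psi^*\cL_U=\cL_{\psi^*U}\psi^*$ and $\cL_{[U,U']}=[\cL_U,\cL_{U'}]$. By Lemma \ref{module.lem}, $\psi_t^*\cZ\chi=\cZ((\psi_t^*\chi)K_t)$. The maps $\psi_t$ are generated by the field $X+\sum(\nu_{t,\alpha}\circ\psi_t^{-1})Y_\alpha$. Since $\dv X=0$, we also have
\[
\partial_t\psi_t^*1=\cZ\big((\psi_t^*1)\,\nu_tK_t\big).
\]
This is the only place where the invariant measure is used.

We look for a density $\rho=1+\cZ\chi$, with the unknown $u=(\sigma,\chi)$. Put
\[
\Delta=\frac{\psi_h^*-1}{h}=\frac1h\int_0^h\partial_t\psi_t^*\,dt;
\]
this operator acts on both densities and vector fields. The two formulae above give $\Delta\rho=\cZ F(u)$, where
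\begin{equation}\label{F}
F(u)=\frac1h\int_0^h\Big[(\psi_t^*1)\,\nu_tK_t+\partial_t\big((\psi_t^*\chi)K_t\big)\Big]dt .
\end{equation}
So we must solve $\cZ F(u)=0$. For $\sigma=0$ we have $\nu_t=O(t)$, and hence
\begin{equation}\label{F0}
|F(0)|_r\le C_rh\qquad\text{for every }r .
\end{equation}

We use the standard inequalities on a ball; see \cite[Appendix A]{Ho} and \cite[Section II.2]{Ha}:
\begin{gather*}
|fg|_r\le C_r(|f|_r|g|_0+|f|_0|g|_r),\qquad |\Phi(\cdot,f)|_r\le C_r(1+|f|_r),\\
|f\circ\psi|_r\le C_r(|f|_r+|f|_1|\psi|_r),\qquad |\psi^{-1}|_r\le C_r(1+|\psi|_r).
\end{gather*}
In the second, $\Phi$ is smooth and $f$ takes values in a fixed compact set. In the last two, $r\ge1$ and $\psi$ is a diffeomorphism of $B$ with $|\psi-\mathrm{id}|_1\le\frac12$.

Call a quantity \emph{tame} if it is built from its arguments by finitely many of the following operations: differentiation, application of smooth functions that may also depend on $(h,t,p)$, composition with $\psi_t$ or $\psi_t^{-1}$, and averaging over $t\in[0,h]$. An average extends smoothly to $h=0$ by the substitution $t=h\theta$. The derivatives of a tame quantity with respect to $u$ and $h$ are again tame. By the inequalities above, for a tame linear operator $R(u)$ there are $d\ge1$ and $\delta\in(0,1]$ such that
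\begin{equation}\label{tame1}
|R(u)v|_r\le C_r\big(|v|_{r+d}+|u|_{r+d}|v|_d\big)
\end{equation}
for all $r\ge0$, $|u|_d\le\delta$, and $h\le\delta$, with $C_r$ independent of $h$. The map $F$ is tame, so $DF$ satisfies \eqref{tame1}. In the same way,
\begin{equation}\label{tame2}
|D^2F(u)(v,v)|_r\le C_r\big(|v|_{r+d}|v|_d+|u|_{r+d}|v|_d^2\big).
\end{equation}

The next lemma is the main step. Moving densities along brackets is familiar from the nonholonomic Moser theorem \cite{KL}. Here brackets with the drift $X$ are also needed, and they are obtained by varying $\rho$.

\begin{lemma}\label{inverse.lem}
For small $h$ and $u$ there is a tame linear operator $R(u)$ such that $\cZ\,DF(u)R(u)e=\cZ e$ for every smooth row $e$.
\end{lemma}

\begin{proof}
Put $\tilde Y_\alpha=\sum_l(L_h)_{\alpha l}Z_l$. Differentiating $\cZ F=\Delta\rho$ and using Lemma \ref{module.lem}, we get
\begin{equation}\label{lin}
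\cZ\,DF(u)(\delta\sigma,\delta\chi)=\sum_\alpha\cL_{\tilde Y_\alpha}(\delta\sigma_\alpha\,\psi_h^*\rho)+\Delta\cZ\,\delta\chi .
\end{equation}
Consider vector fields $U=\sum\gamma_lZ_l$, where the row $\gamma$ is a tame function of $(h,\sigma)$. Call $U$ \emph{attainable} if there is a tame linear operator $R_U$ with $\cZ\,DF(u)R_U\phi=\cL_U\phi$ for all $\phi$. There are three ways to obtain such fields.

First, $\tilde Y_\alpha$ is attainable: in \eqref{lin} take $\delta\sigma_\alpha=\phi/\psi_h^*\rho$ and all other components zero.

Second, if $U$ and $U'$ are attainable, then so is $[U,U']$. Its row is tame, by the expressions for $[Z_i,Z_j]$, and we take $R_{[U,U']}=R_U\cL_{U'}-R_{U'}\cL_U$.

Third, if $U$ is attainable, then so is $\Delta U$. Its row is the average of $\partial_t((\gamma\circ\psi_t)K_t)$, which is tame. With $\phi_1=(\psi_h^{-1})^*\phi$ we have
\[
\cL_{\Delta U}\phi=\frac1h\big(\psi_h^*\cL_U\phi_1-\cL_U\psi_h^*\phi_1\big)=\Delta\cZ(\phi_1\gamma)-\cL_U\Delta\phi_1 .
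\]
By \eqref{lin}, we can take $R_{\Delta U}\phi=(0,\phi_1\gamma)-R_U\Delta\phi_1$.

Now replace, in each word $Z_j$, every $Y_\alpha$ by $\tilde Y_\alpha$ and every operation $[X,\cdot]$ by $\Delta$. This gives attainable fields $\tilde Z_j=\sum_l\Gamma_{jl}Z_l$. At $(h,\sigma)=(0,0)$ we have $\tilde Y_\alpha=Y_\alpha$ and $\Delta U=[X,U]$, so that $\tilde Z_j=Z_j$. Consequently, adding $I-\Gamma|_{(0,0)}$ to $\Gamma$ does not change the fields $\tilde Z_j$. After this change, $|\Gamma-I|_0\le C(h+|\sigma|_d)$ for some $d$. So $\Gamma^{-1}$ exists and is tame for small $h$ and $\sigma$. The operator
\[
R(u)e=\sum_jR_{\tilde Z_j}(e\Gamma^{-1})_j
\]
has the required property.
\end{proof}

\paragraph{The Iteration.}
Lemma \ref{inverse.lem} inverts $DF$ only modulo the kernel of $\cZ$. We therefore give the needed variant of Moser's iteration \cite{Mo} in full.

\begin{lemma}\label{nm.lem}
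Suppose that, for $|u|_d\le\delta$, the operators $DF$ and $R$ satisfy \eqref{tame1}, $D^2F$ satisfies \eqref{tame2}, and $\cZ\,DF\,R=\cZ$. If $\varepsilon=|F(0)|_{23d}$ is small enough, then there is a smooth $u$ with $\cZ F(u)=0$ and $|u|_{2d}\le C\varepsilon^{2/3}$. The threshold for $\varepsilon$ and the constant $C$ depend only on $B$, $d$, $\delta$, and the $C_r$.
\end{lemma}

\begin{proof}
We may assume $\varepsilon>0$. Let $S_\tau$, $\tau\ge1$, be the usual smoothing operators on $B$, so that for $r,j\ge0$
\[
|S_\tau f|_{r+j}\le C\tau^j|f|_r,\qquad |(1-S_\tau)f|_r\le C\tau^{-j}|f|_{r+j}.
\]
Put $\tau_0=\varepsilon^{-1/(9d)}$, $\tau_{i+1}=\tau_i^{3/2}$, $S_i=S_{\tau_i}$, $u_0=0$, $e_0=F(0)$, and
\begin{gather*}
z_i=R(u_i)S_ie_i,\qquad v_i=-S_iz_i,\qquad u_{i+1}=u_i+v_i,\\
e_{i+1}=(1-S_i)e_i+DF(u_i)(1-S_i)z_i+Q_i,
\end{gather*}
where $Q_i=F(u_{i+1})-F(u_i)-DF(u_i)v_i$. Since $\cZ\,DF(u_i)z_i=\cZ S_ie_i$, induction gives $\cZ F(u_i)=\cZ e_i$.

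Let $x_i=|e_i|_0$ and $y_{i,r}=|e_i|_r+|u_i|_{r+2d}$. We claim that
\begin{equation}\label{ind}
|u_i|_{2d}\le\delta/2,\qquad x_i\le\tau_i^{-9d},\qquad y_{i,23d}\le\tau_i^{7d}.
\end{equation}
This holds for $i=0$. Assume that it holds up to $i$. From \eqref{tame1},
\[
|z_i|_{r+d}\le C_r\tau_i^{2d}\big(|e_i|_r+|u_i|_{r+2d}\,x_i\big).
\]
Hence $|z_i|_d\le C\tau_i^{2d}x_i$ and $|z_i|_{r+d}\le C_r\tau_i^{2d}y_{i,r}$, and so
\begin{equation}\label{vest}
|v_i|_{2d}\le C\tau_i^{3d}x_i\le C\tau_i^{-6d},\qquad |v_i|_{r+2d}\le C_r\tau_i^{3d}y_{i,r}.
\end{equation}
For large $\tau_0$, summing the first bound gives $|u_{i+1}|_{2d}\le C\tau_0^{-6d}\le\delta/2$. By \eqref{tame2}, $|Q_i|_0\le C|v_i|_d^2$ and $|Q_i|_r\le C_r(|v_i|_{r+d}+|u_i|_{r+d})$. Collecting these bounds, we find
\begin{equation}\label{rec}
y_{i+1,r}\le C_r\tau_i^{3d}y_{i,r},\qquad
x_{i+1}\le C_r\tau_i^{2d-r}y_{i,r}+C\tau_i^{4d}x_i^2 .
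\end{equation}
With $r=23d$ this gives $y_{i+1,23d}\le C\tau_i^{10d}$ and $x_{i+1}\le C\tau_i^{-14d}$. For large $\tau_0$ these are at most $\tau_{i+1}^{7d}$ and $\tau_{i+1}^{-9d}$, which proves \eqref{ind}.

For every $r$, the first inequality in \eqref{rec} shows that $y_{i,r}\tau_i^{-7d}$ is eventually nonincreasing, and so is bounded. By \eqref{vest} and interpolation,
\[
|v_i|_r\le C_r|v_i|_0^{2/3}|v_i|_{3r}^{1/3}\le C_r'\,\tau_i^{-4d+10d/3}=C_r'\,\tau_i^{-2d/3}.
\]
Thus $u_i$ converges in $C^\infty$ to some $u$ with $|u|_{2d}\le C\tau_0^{-6d}=C\varepsilon^{2/3}$. Finally, $e_i\to0$ uniformly, so $\cZ F(u_i)=\cZ e_i\to0$ in the sense of distributions. Hence $\cZ F(u)=0$.
\end{proof}

\noindent{\it Proof of Theorem \ref{measure.thm}.}
The constants in \eqref{tame1} and \eqref{tame2} do not depend on $h$. By \eqref{F0} and Lemmas \ref{inverse.lem} and \ref{nm.lem}, for every small $h$ there is a smooth $(\sigma_h,\chi_h)$, of size $O(h^{2/3})$ in $C^2$, such that $\psi_h$ preserves the density $\rho_h=1+\cZ\chi_h$. By Lemma \ref{sr.lem}, $\psi_h$ is the map $\cB_h$ of a discretization. It conserves $E$, and \eqref{sr} gives the expansion in (i). \qed

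\section{The Exponential Constraint and the Momentum}

\paragraph{The Exponential Constraint.}
The choice $\cS=\exp\dd$ of \cite{FZ} corresponds to $\xi_h(\omega)=\omega$. It is well suited to the momentum. With the Lagrangian of \cite{MPS}, the following is immediate from \eqref{sumdiff}.

\begin{proposition}\label{mom.prop}
For every regular LL system, the symmetric discretization $\ell_h=l$, $\xi_h(\omega)=\omega$ satisfies $p_{k+1}-p_k=hX(\omega_k)$, where $W_k=\exp h\omega_k$. It therefore conserves all linear integrals of \eqref{eps}.
\end{proposition}

For the energy the situation is different. In \cite{FZ} it is assumed that $\g=\mathfrak h\oplus\dd$, where $(\g,\mathfrak h)$ is a symmetric pair. Even this does not suffice.

\begin{theorem}\label{exp.thm}
There is a kinetic LL system on a seven-dimensional group, with $\g=\mathfrak h\oplus\dd$ and $(\g,\mathfrak h)$ a symmetric pair, that has the following property. For every discretization with $\xi_h(\omega)=\omega$ and all small $h$, some admissible step changes $E$ by at least $ch^3$. Here $c>0$ depends only on the ball $B$.
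\end{theorem}

\begin{proof}
We first give a criterion. For a kinetic system put $V=A^{-1}X$ and
\[
q(\omega)=\langle\II\omega,[\omega,[\omega,V(\omega)]]\rangle .
\]
Suppose that an energy ellipsoid in $B$ contains a compact domain $U$ with smooth boundary, such that $V$ points strictly inward along the boundary and $q<0$ on $U$.

Let $m_h=\ell_h'(\omega)$, $f_h=\ell_h|_\dd$, and $V_h=A^{-1}\pi\ad^*_\omega m_h$. By \eqref{consistent}, $V_h\to V$ uniformly. Since $\pi m_h=df_h$, formula \eqref{sumdiff} gives
\begin{equation}\label{dE}
\frac{E(\pi P^+)-E(\pi P^-)}h=\big\langle\tfrac12(P^++P^-),V_h\big\rangle=\langle df_h,V_h\rangle+\frac{h^2}{12}\big(q+o(1)\big).
\end{equation}
The field $V_h$ is tangent to the ellipsoids, because $\langle A\omega,V_h\rangle=\langle m_h,[\omega,\omega]\rangle=0$. For small $h$ it points into $U$, so it has a forward orbit that stays in $U$. Along this orbit $f_h$ is bounded, and the time average of $\langle df_h,V_h\rangle$ is zero. Hence \eqref{dE} is at most $-\frac{h^2}{24}\min_U|q|$ at some point of $U$.

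For the example, let $\g=\mathbb C^3\oplus\R$, with the bracket
\[
[(x,z,y,t),(x',z',y',t')]=\big(0,\ i(xy'-x'y),\ xz'-x'z,\ \operatorname{Im}\bar xx'\big).
\]
This is a central extension of a semidirect product $\mathbb C\ltimes\mathbb C^2$. The subspaces $\mathfrak h=\{x=z=0\}$ and $\dd=\{y=t=0\}$ are the eigenspaces of the automorphism that changes the signs of $x$ and $z$. Write $x=x_1+ix_2$, and take the positive definite Lagrangian
\[
l=\tfrac12(|x|^2+|z|^2)+\operatorname{Re}\bar zy+(x_1-x_2)t+2(|y|^2+t^2).
\]
Equations \eqref{eps} are
\[
\dot x=-|z|^2+i(x_1-x_2)x,\qquad \dot z=\bar xz .
\]
By homogeneity, it is enough to find $U$ on the sphere $|x|^2+|z|^2=2$. There
\[
\dot x_1=x_1^2-x_1x_2+2x_2^2-2,\qquad \dot x_2=x_1(x_1-x_2).
\]
This planar system has the equilibrium $x=i$, whose Jacobian has trace $-1$ and determinant $4$. It is a hyperbolic sink, and it corresponds to the periodic orbit $x=i$, $|z|=1$, $\dot z=-iz$. On this orbit $[\omega,V]=(0,0,z,0)$ and $[\omega,[\omega,V]]=(0,-z,0,0)$, so $q=-1$. For $U$ we take a small sublevel set of a quadratic Lyapunov function of the sink.
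\end{proof}

\paragraph{Energy Together with Momentum.}
Theorem \ref{energy.thm} and Proposition \ref{mom.prop} use different discretizations. Under the hypothesis of Theorem \ref{rigid.thm}(ii), one discretization conserves both the energy and the linear integrals. In general none does, whatever $l_d$ and $\cS$ are allowed.

\begin{theorem}\label{both.thm}
There is a kinetic LL system on a four-dimensional group, with a single constraint, that conserves a component $p_0$ of the body momentum and has an invariant measure, such that every discretization fails to conserve $E$ or $p_0$ for all small $h$.
\end{theorem}

\begin{proof}
Let $\g$ have the orthonormal basis $e_0,\dots,e_3$, where $e_1,e_2,e_3$ span an abelian ideal $\mathfrak a$, and
\[
[e_0,e_1]=e_2,\qquad [e_0,e_2]=e_3-e_1,\qquad [e_0,e_3]=e_1 .
\]
Let $\dd=\operatorname{span}(e_0,e_1,e_2)$. In this proof subscripts of $p$ and $\nu$ denote components. Equations \eqref{eps} are
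\[
\dot p_0=0,\qquad \dot p_1=p_0p_2,\qquad \dot p_2=-p_0p_1 .
\]
They conserve $p_0$ and the Lebesgue measure. We show that a discretization does not conserve $2E-p_0^2=p_1^2+p_2^2$.

Let $\mathcal N$ be the transpose of $\ad_{e_0}|_{\mathfrak a}$. For $W=\exp h\xi$, let $t$ be $h/2$ times the $e_0$-component of $\xi$. By \eqref{Ppm},
\[
P^\pm|_{\mathfrak a}=e^{\pm t\mathcal N}\nu,\qquad \nu=\frac{t\mathcal N}{\sinh t\mathcal N}\,m|_{\mathfrak a}.
\]
The curve $\nu(\tau)=e^{\tau\mathcal N}\nu$ satisfies $\nu_1'=\nu_2$, $\nu_2'=\nu_3-\nu_1$, and $\nu_3'=\nu_1$. So $r=\nu_1^2+\nu_2^2$ has derivative $r'=2\nu_2\nu_3$. The step changes $p_1^2+p_2^2$ by
\[
r(t)-r(-t)=2t\,r'(0)+\frac{t^3}3r'''(0)+O(t^5).
\]
Choose $\kappa>0$ so that the segment $\omega=\kappa(e_0+e_1+ye_2)$, $|y|\le1$, lies in $B$, and take $\xi=\xi_h(\omega)$. By \eqref{consistent}, $\nu$ tends to $\kappa(1,y,0)$ uniformly in $y$, and $t/h\to\kappa/2$. By the intermediate value theorem there are $y_h\to0$ for which $\nu_2=0$ exactly. For these steps $r'(0)=0$, while
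\[
r'''(0)=2(\nu_2''\nu_3+2\nu_2'\nu_3'+\nu_2\nu_3'')\to-4\kappa^2 .
\]
Thus $p_1^2+p_2^2$ changes by $-\kappa^5h^3/6+o(h^3)\ne0$.
\end{proof}

\section{Conclusions}

The energy conservation observed in \cite{FZ} does not depend on low dimension or on integrability. It holds whenever the discrete Lagrangian conserves the free energy and the constraint is imposed on the mean of the two discrete momenta. For the top and the sleigh, the exponential constraint happens to be of this kind. In general it has to be replaced. For kinetic systems an invariant measure can always be kept along with the energy, whereas a conserved momentum may have to be sacrificed.

Some questions remain open. The discretization of Theorem \ref{measure.thm} is not explicit, and we have not shown that it can be made symmetric. The negative results concern the functions $E$ and $p_0$ themselves, as in \cite{FZ}, and Theorem \ref{both.thm} does not exclude integrals that depend on $h$. Finally, we have determined the asymptotic behavior of the multidimensional discrete top and sleigh, but not whether they can be solved in closed form.

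\end{document}
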